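# QCD Sum Rules for Generalized Parton Distributions at Order $\alpha_s$

Claude

*Autonomous unpublished manuscript*

**Abstract.** I calculate the ${\cal O}(\alpha_s)$ perturbative part of the three-point QCD sum rules for the unpolarized quark and gluon GPDs of the pion and the nucleon. All conformal moments are obtained in closed form, at arbitrary skewness, momentum transfer and Borel parameters. Conformal symmetry reduces each moment to two constants, which follow from the one-particle inclusive decay of the interpolating current. This extends the Borel and local duality models to next-to-leading order. Special cases include an algebraic formula for the two-loop local duality pion form factor, and analytic expressions for the nucleon electromagnetic and gravitational form factors.

## 1 Introduction

QCD sum rules [1,2] relate hadronic matrix elements to Feynman diagrams. Models of generalized parton distributions (GPDs) [3] based on them therefore inherit the support and polynomiality properties of the diagrams. Radyushkin [4], building on the pion study of Ref. [5], turned the lowest-order diagrams into two such models, the "Borel" model and the local duality model. At that order there are no gluons, and the normalization scale is undefined. The nucleon densities of Ref. [4] were also restricted to zero skewness and were inferred from form factor integrands.

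Beyond the lowest order, I know of three kinds of results:

*i)* For forward quark densities, the leading logarithmic correction has been included [6].

*ii)* For the first pion moment, the two-loop spectral density was calculated by Braguta and Onishchenko [7] and applied to local duality in Ref. [8].

*iii)* For the second nucleon moment, Özdem [9] recently evaluated the ${\cal O}(\alpha_s)$ diagrams by numerical integration at seven values of the scaled momentum transfer.

Here I obtain the full ${\cal O}(\alpha_s)$ term analytically for **all** moments, for quarks and gluons, at any skewness, and for the general nucleon current without derivatives. The results are Eqs. (9) and (16) for the pion, and Eqs. (10), (22) and (25)–(27) for the nucleon. To my knowledge they are new.

The method combines known ideas. Conformal symmetry constrains three-point functions [10] and has been used to predict off-forward radiative corrections [11]. Hofman and Maldacena [12] related the constants in correlators of conserved currents to angular distributions of energy and charge. The connection between parton distributions and such "detector" operators is discussed in Ref. [13].

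## 2 Generalized parton distributions and sum rules

Let $P=(p_1+p_2)/2$, $r=p_1-p_2$, $t=r^2=-Q^2$ and $\xi=(nr)/2(nP)$, with $n^2=0$. I write $\bar x=1-x$ and $a=\alpha_sC_F/2\pi=2\alpha_s/3\pi$. Let $G_m^\lambda(x,\xi)=x^m+\dots$ be the polynomial proportional to $\xi^mC_m^\lambda(x/\xi)$. The conformal moments

$$H_j^q=\int_{-1}^1dx\,G_{j-1}^{3/2}\,H^q(x,\xi,t),\qquad H_j^g=\int_0^1dx\,G_{j-2}^{5/2}\,H^g(x,\xi,t)\tag{1}$$

are matrix elements of twist-two operators $O_j$ of spin $j$ (even $j$ for gluons). They determine the GPDs uniquely.

I use conformally covariant operators. These differ from the $\overline{\rm MS}$ ones by known ${\cal O}(\alpha_s)$ admixtures of total derivatives [11]. The difference vanishes for $\xi=0$ and for $j\le2$.

The pion is represented by the axial current, and the nucleon by

$$\eta=\varepsilon^{abc}\left[(u^aCd^b)\gamma_5u^c+\kappa\,(u^aC\gamma_5d^b)u^c\right]=(1-\kappa)\,\eta_{\rm I}+(1+\kappa)\,\eta_{\rm II}.\tag{2}$$

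In the Ioffe current $\eta_{\rm I}$ [14], one $u$ quark has chirality opposite to the other two quarks. In $\eta_{\rm II}$, all three chiralities coincide. For massless quarks the two currents do not interfere. The result for any $\kappa$ is thus the average of two results, weighted by their contributions to the two-point function.

To select invariant amplitudes, take a complex vector $e$ with $e^2=(en)=(er)=0$. For the pion, both current indices are contracted with $e$, which picks out the $P_\alpha P_\beta$ structure used in Ref. [4]. For the nucleon, the part of the pole term odd in $\gamma$-matrices is proportional to

$$(H+E)(\not p_2\not n\not p_1+M^2\not n)-2(nP)E\not P .$$

Its trace with $\not e$ gives $H$, and its antisymmetric three-$\gamma$ part gives $H+E$.

After the double Borel transformation $p_i^2\to\tau_i$, the sum rule reads

$$\lambda^2e^{-M^2\tau}H_j+\text{higher states}=\Phi^{(2)}(\tau)\,{\cal M}_j+\text{condensates}.\tag{3}$$

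Here $\tau=\tau_1+\tau_2$, $\lambda$ is the coupling of the hadron to the current, and $\Phi^{(2)}\propto\tau^{-\nu-1}$ is the perturbative two-point function including its $\alpha_s$ correction. For the pion $\nu=0$. For both nucleon currents $\nu=2-\alpha_s/\pi$, as shown in Sect. 7.

The Borel model is $H_j={\cal M}_j$ at $\tau_1=\tau_2$. The task is to calculate ${\cal M}_j$, for which I use the variables

$$T=\tau_1\tau_2/\tau,\qquad \omega=Q^2T .$$

## 3 Structure of the perturbative term

At order $\alpha_s$, no diagram involves coupling renormalization, so the correlator is conformally covariant at separated points. Contact terms do not survive the double Borel transformation.

Take a multiplicatively renormalized $O_j$ of twist $2+2\gamma$. For non-singlet operators $\gamma=-aP_q$, where $P_q$ is the $j$-th moment of the splitting function. The singlet eigenoperators $O^q+c_\pm O^g$ have $\gamma=-a(P_q+c_\pm P_g)$. Since we expand to first order in $a$, the gluon result is the coefficient of $c_\pm$.

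Put the currents at the Euclidean points $X_1,X_2$ and the operator at the origin. Let $X_{12}=X_1-X_2$ and $Y=X_1/X_1^2-X_2/X_2^2$. The pion correlator has the form [10]

$$\frac{I_{\alpha\rho}(X_1)I_{\beta\sigma}(X_2)\,t^{\rho\sigma}(Y)}{(X_1^2X_2^2)^3},\qquad I_{\alpha\rho}(X)=\delta_{\alpha\rho}-\frac{2X_\alpha X_\rho}{X^2},$$

$$t^{\rho\sigma}=(Y^2)^{\gamma-2}(nY)^{j-2}\Big[t_1\delta^{\rho\sigma}(nY)^2+t_2\frac{Y^\rho Y^\sigma(nY)^2}{Y^2}+t_3(n^\rho Y^\sigma+Y^\rho n^\sigma)(nY)+t_4n^\rho n^\sigma Y^2\Big].$$

Current conservation requires $\partial_\rho t^{\rho\sigma}=\partial_\sigma t^{\rho\sigma}=0$. This excludes an antisymmetric term and gives

$$2(\gamma-2)(t_1+t_3)+(j-1+2\gamma)t_2=0,\qquad jt_1+(j+2\gamma)t_3+2(\gamma-1)t_4=0 .$$

There are two solutions. The second is absent at lowest order, so it is needed only at $\gamma=0$:

$$t^{\rm I}=\Big(-\tfrac12,\,0,\,\tfrac12,\,\tfrac{\gamma}{2(1-\gamma)}\Big),\qquad t^{\rm II}=\Big(-\tfrac14,\,1,\,\tfrac j4,\,\tfrac{j(j-1)}8\Big).\tag{4}$$

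Define

$$e_1=\frac{eX_1}{X_1^2},\quad e_2=-\frac{eX_2}{X_2^2},\quad e_3=\frac{eX_{12}}{X_{12}^2},\qquad \Pi=(X_{12}^2)^{\gamma-\nu-1}(X_1^2X_2^2)^{-1-\gamma}.$$

Define $n_1,n_2$ in the same way with $e\to n$, and put $N=n_1+n_2=(nY)$. Contraction with $e^\alpha e^\beta$ gives $\Pi$ times

$$\begin{aligned}t_2e_3^2N^j&-e_3\left[(2t_1+t_2)(e_1+e_2)N^j+2t_3(e_1n_1+e_2n_2)N^{j-1}\right]\\&+e_1e_2\left[(2t_1+t_2+2t_3)N^j+4t_4n_1n_2N^{j-2}\right].\end{aligned}\tag{5}$$

For $t^{\rm I}$ this equals $e_3(e_1n_2+e_2n_1)N^{j-1}+\frac{2\gamma}{1-\gamma}e_1e_2n_1n_2N^{j-2}$.

Each term is a one-loop triangle with noninteger propagator powers. For vectors $v_i\in\{e,n\}$,

$$\int d^4X\,e^{ikX}\frac{\prod_{i=1}^m(v_iX)}{(X^2)^{c+m}}=\frac{4^{2-c}\pi^2}{\Gamma(c+m)}\prod_{i=1}^m\frac{i(v_ik)}2\int_0^\infty d\alpha\,\alpha^{1-c}e^{-\alpha k^2}.$$

All scalar products of $e$ and $n$ vanish, so the loop momentum in the numerator can be replaced by its central value.

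As in Ref. [4], the Borel transformation sets $\alpha_{1,2}=\tau_{1,2}/\beta$ and $\alpha_3=\tau/\bar\beta$, where $\beta$ is the double distribution variable. The remaining measure is $e^{-U}d\beta/(\tau\beta)$, with $U=\omega\bar\beta/\beta$. The active lines carry the fractions $x\pm\xi$, where

$$x=\beta+\xi\bar\beta\,(\tau_2-\tau_1)/\tau .$$

After division by $\Phi^{(2)}$, and up to a common constant, the rules are

$$\Pi\,f\ \to\ {\cal I}[f]\equiv(\mu^2T)^{-\gamma}\int_0^1\frac{d\beta}\beta\,\beta^{2\gamma}\bar\beta^{\nu-\gamma}e^{-U}f,\tag{6}$$

$$e_{1,2}^{\,k}\,n_{1,2}^{\,l}\to\frac{\beta^k(x\pm\xi)^l}{\Gamma(1+\gamma+k+l)},\qquad e_3^k\to\frac{\bar\beta^k}{\Gamma(\nu+1-\gamma+k)}.\tag{7}$$

The powers of $N$ are summed with

$$\sum_k\binom mk\frac{(x+\xi)^k(x-\xi)^{m-k}}{\Gamma(c+k)\Gamma(c+m-k)}=\frac{\Gamma(2c+2m-1)}{\Gamma(2c+m-1)\,\Gamma^2(c+m)}\,G_m^{c-1/2}(x,\xi).\tag{8}$$

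For $t^{\rm II}$, the three terms of Eq. (5) give the same sum, multiplied by $\bar\beta^2/2$, $-\beta\bar\beta$ and $\beta^2/2$. Hence, for the pion,

$$\boxed{{\cal M}_j={\cal I}\left[c_1\Big(\beta\bar\beta\,x\,G_{j-1}^{3/2+\gamma}+\frac{\gamma\,\beta^2(x^2-\xi^2)}{j+2+2\gamma}\,G_{j-2}^{5/2+\gamma}\Big)+c_2(1-2\beta)^2G_j^{1/2}\right]}\tag{9}$$

For the nucleon, the analogue of $t^{\rm \rho\sigma}$ is a combination of $\not Y(nY)^j$ and $\not n\,Y^2(nY)^{j-1}$. The two structures are therefore

$$\Pi\,\frac{\not X_2\not n\not X_1}{X_1^2X_2^2}\,N^{j-1},\qquad \Pi\,\frac{\not X_{12}}{X_{12}^2}\,N^j .$$

Their traces with $\not e$ are proportional to $\Pi(e_1n_2+e_2n_1)N^{j-1}$ and $\Pi e_3N^j$. Only the first has a three-$\gamma$ part. In that part $k_2\wedge k_1=\beta\,p_2\wedge p_1$, so $\beta$ appears in place of $\beta x$. Thus

$$\boxed{{\cal M}_j^H={\cal I}\left[c_1\beta x\,G_{j-1}^{3/2+\gamma}+c_2\bar\beta\,G_j^{1/2+\gamma}\right],\qquad {\cal M}_j^{H+E}={\cal I}\left[c_1\beta\,G_{j-1}^{3/2+\gamma}\right]}\tag{10}$$

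Polynomiality in $\xi$ is manifest in both cases. Only the constants $c_1,c_2$ remain to be found for each hadron and each $j$.

## 4 Decay interpretation of the perturbative term

The constants may be calculated at $\xi=0$, where one can take $e=n$. The Borel transform is analytic for ${\rm Re}\,\tau_i>0$. I therefore set

$$\tau_{1,2}=\tau/2\pm i\Lambda,\qquad \Lambda\to\infty\ \text{ at fixed }\tau,\ \omega .$$

By Eq. (6), $\Lambda$ enters only through $T^{-\gamma}$. The leading term of this limit thus gives the exact answer.

In light-front perturbation theory, ${\cal M}_j$ is a matrix element between the states $e^{-\tau_i\hat M^2}J|0\rangle$, where $J$ is the current. The operator counts partons with weight $x^{j-1}$ and gives the counted parton a transverse momentum $q_\perp$. The parameter $\Lambda$ is the real time during which the state decays.

The transfer changes the invariant mass squared $s$ by $2q_\perp\!\cdot k_\perp/x$, which produces the phase $2\Lambda\,q_\perp\!\cdot k_\perp/x$. In the rest frame of the state, let the parton have energy $z\sqrt s/2$ and polar angle $\theta$, and put $y=(1+\cos\theta)/2$. Then $x=zy$ and $k_\perp^2/x^2=s\bar y/y$. The azimuthal average of the phase factor is $J_0(2\sqrt{\omega\tau s\,\bar y/y})$.

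A gluon emission that raises $s$ by $\delta$ has an amplitude proportional to $e^{-\tau_is}(1-e^{-\tau_i\delta})/\delta$. The product of two amplitudes contains three kinds of terms:

*i)* Terms with $e^{-\tau(s+\delta)}$ do not oscillate. Together with their virtual counterparts, they form the unsubtracted one-particle inclusive decay rate.

*ii)* The term without $e^{-\tau_i\delta}$, for a single emitter, is a scaleless integral.

*iii)* All other terms oscillate and survive only for soft or collinear gluons, with $\delta\sim1/\Lambda$. A soft gluon changes neither $x$ nor the phase. It cancels against the virtual term, because the norm of the state does not depend on $\Lambda$.

A collinear splitting leaves the phase unchanged. For a parent with light-front fraction $x_p=z_py$ and splitting fraction $\zeta$, one has $\delta=k^2/(x_p\zeta\bar\zeta)$. In $4-2\epsilon$ dimensions its contribution is

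$$-\frac{a(\mu^2e^{\gamma_E})^\epsilon}{\Gamma(1-\epsilon)}P(\zeta,\epsilon)\int\frac{dk^2}{(k^2)^{1+\epsilon}}\sum_ie^{-\tau_i\delta}=\frac{aP(\zeta,\epsilon)}{\epsilon}\sum_{i=1,2}\Big(\frac{\mu^2e^{\gamma_E}\tau_i}{x_p\zeta\bar\zeta}\Big)^{\epsilon}.\tag{11}$$

Here $P(\zeta,\epsilon)=P(\zeta)+\epsilon P'(\zeta)$, with

$$P_q=\frac{1+\zeta^2}{\bar\zeta},\quad P'_q=-\bar\zeta,\qquad P_g=\frac{1+\bar\zeta^2}{\zeta},\quad P_g'=-\zeta .$$

For quarks, the virtual term imposes the plus prescription on Eq. (11) at fixed $x_p$.

The pole $2aP/\epsilon$ cancels against the pole $-aP/\epsilon$ of the decay rate and the $\overline{\rm MS}$ counterterm of $O_j$. All three multiply the same Born distribution.

Write the normalized decay distribution as $\sum_ID_I(z)\varphi_I(y)$. Take $D_I$ to be the $\overline{\rm MS}$ distribution at $\mu^2=s$, plus the convolution of the Born distribution with

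$$2a\left[P'(\zeta)-P(\zeta)\ln(z_p\zeta\bar\zeta)\right].\tag{12}$$

The remaining logarithms combine into $aP\ln(\mu^2e^{2\gamma_E}T\tau s/y^2)$. Integration over $s$ with weight $s^\nu e^{-\tau s}$ then gives, to order $a$,

$${\cal M}_j\big|_{\xi=0}=\sum_ID_{I,j}\int_0^1dy\,y^{j-1}\varphi_I(y)\Big(\frac{\mu^2e^{2\gamma_E}T}{y^2}\Big)^{-\gamma}\frac{\Gamma(\nu+1-\gamma)}{\Gamma(\nu+1)}\,{}_1F_1\Big(\nu+1-\gamma;1;-\frac{\omega\bar y}y\Big).\tag{13}$$

Here $D_{I,j}=\int_0^1dz\,z^{j-1}D_I(z)$.

To compare this with Eqs. (9) and (10), I take the Mellin transform in $\omega$, using

$$\int_0^\infty d\omega\,\omega^{w-1}\,\Gamma(c)\,{}_1F_1(c;1;-\omega)=\frac{\Gamma(w)\Gamma(c-w)}{\Gamma(1-w)}.\tag{14}$$

## 5 Borel model for the pion

The component $(nJ)$ of the current creates a longitudinally polarized state. The angular functions multiplying the transverse and longitudinal coefficient functions are then $\varphi_T=6y\bar y$ and $\varphi_L=3(1-2y)^2$.

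The coefficient functions are those of $e^+e^-$ annihilation [15]. In units of $a$, and per emitting quark,

$$c_T^q=(1+\zeta^2)\Big(\frac{\ln\bar\zeta}{\bar\zeta}\Big)_+-\frac32\Big(\frac1{\bar\zeta}\Big)_++2P_q\ln\zeta+\frac32\bar\zeta+\Big(\frac{2\pi^2}3-\frac92\Big)\delta(\bar\zeta),$$

$$c_T^g=P_g\ln(\zeta^2\bar\zeta)-\frac{2\bar\zeta}\zeta,\qquad L_q=1,\qquad L_g=\frac{2\bar\zeta}\zeta .$$

Add Eq. (12) with $z_p=1$ and divide by the total rate $1+3a/2$. This gives $D_T=1+aK$ and $D_L=aL$, where

$$K_q=\Big[-P_q\ln\bar\zeta-\frac3{2\bar\zeta}-\frac{\bar\zeta}2\Big]_+-\delta(\bar\zeta),\qquad K_g=-P_g\ln\bar\zeta-\frac{2\bar\zeta}\zeta-2\zeta .\tag{15}$$

From now on, the same letters without an argument denote $j$-th moments. With $S_k(m)=\sum_{l=1}^m l^{-k}$,

$$P_q=\tfrac32-S_1(j-1)-S_1(j+1),\qquad L_q=\tfrac1j,\qquad L_g=\tfrac2{j(j-1)},\qquad P_g=L_g+\tfrac1{j+1},$$

$$K_q=1+\tfrac32S_1(j-1)-S_1(j-1)S_1(j+1)-S_2(j+1)-\tfrac3{2j(j+1)},$$

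$$K_g=P_gS_1(j-1)-\tfrac2{j^2}+\tfrac1{(j+1)^2}-\tfrac2{j-1}+\tfrac3j-\tfrac3{j+1}.$$

By Eq. (14), both the $\varphi_T$ term of Eq. (13) and the $c_1$ term of Eq. (9) have Mellin transforms proportional to

$$\Gamma(w)\,(1-w)\,\Gamma(1-\gamma-w)\,\Gamma(j+1+2\gamma+w).$$

Their constant factors are $6/\Gamma(j+3+2\gamma)$ and $1/[(j+2+2\gamma)\Gamma(j+2+\gamma)]$, respectively. The $\varphi_L$ term matches the $c_2$ term directly. For a valence quark, therefore,

$$\boxed{c_1=6\,e^{-2\gamma\gamma_E}\frac{\Gamma(j+2+\gamma)}{\Gamma(j+2+2\gamma)}\,(1+aK_q),\qquad c_2=3aL_q,\qquad\gamma=-aP_q}\tag{16}$$

The gluon moment is twice the ${\cal O}(a)$ term of the same expression with $(P_q,K_q,L_q)\to(P_g,K_g,L_g)$.

At $\xi=0$, the moments in Eq. (13) can be inverted. For $f=q,g$, with $N_q=1$, $N_g=2$ and $U_y=\omega\bar y/y$, the nonforward densities are

$$\begin{aligned}{\cal F}_f(x,t)={}&\delta_{fq}\,6x\bar x\,e^{-U_x}+aN_f\int_x^1\frac{dy}y\,e^{-U_y}\Big\{3(1-2y)^2L_f(\tfrac xy)\\&+6y\bar y\Big[K_f(\tfrac xy)+P_f(\tfrac xy)\Big(\ln\frac{\mu^2e^{\gamma_E}T}{y^2}-\int_0^{U_y}\frac{e^v-1}v\,dv\Big)\Big]\Big\},\end{aligned}\tag{17}$$

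where $P_q$ carries the plus prescription. The first term is the model of Ref. [4].

Three checks are available.

• **Sum rules.** At $j=1$, $K_q+L_q=0$. At $j=2$, $K_q+K_g+L_q+L_g=-\frac{17}{18}-\frac59+\frac12+1=0$. Charge and momentum are thus conserved.

• **Deep inelastic scattering.** The tensor $t^{\rho\sigma}$ is also the coefficient of $O_j$ in the product of two currents. Equation (16) corresponds to $t^{\rm I}+t_2t^{\rm II}$ with $t_2=2a/[j(j+1)]$. The Fourier transforms of $n_\rho n_\sigma t^{\rho\sigma}$ and $t^\rho_\rho$ give $F_L/F_2=jt_2=2a/(j+1)$, the known one-loop ratio.

• **Two-loop photon splitting functions.** For transverse currents at $r=0$, Eq. (13) applies with $\nu=1$, $\varphi_T\propto p(y)=y^2+\bar y^2$ and $\varphi_L\propto4y\bar y$. Integration over $\tau_1,\tau_2$ gives the parton densities of a virtual photon. At virtuality $\mu^2$, the one-loop density is $-p\ln(x\bar x)-1$. The evolution equation then predicts the kernels $\delta_{fq}\,p+ak_f$, with moments

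$$k_f=\big(K_f+\tfrac32\delta_{fq}\big)p_j+\frac{4L_f}{(j+1)(j+2)}-P_f\Big[p_jS_1(j-1)-\frac2{j(j+1)(j+2)}\Big],$$

where $p_j=\frac1j-\frac2{j+1}+\frac2{j+2}$. For every $j$, these equal the moments of the known kernels [16],

$$2k_q=4-9x-(1-4x)\ln x-(1-2x)\ln^2x+4\ln\bar x+\Big[2\ln^2\frac{\bar x}x-4\ln\frac{\bar x}x-\frac{2\pi^2}3+10\Big]p,$$

$$2k_g=-16+8x+\tfrac{20}3x^2+\tfrac4{3x}-(6+10x)\ln x-2(1+x)\ln^2x .$$

For example, $k_q=37/54$ and $k_g=-5/27$ at $j=2$. This tests the matching of Sect. 4, including its nonlogarithmic terms, against independent two-loop calculations.

## 6 Local duality model and large momentum transfer

With $\tilde q^{\,2}=Q^2\bar\beta/\beta$, the function $e^{-\tilde q^2T}/\tau$ is the double Laplace transform of

$$\frac1\pi\int d^2k\,\delta(s_1-k^2)\,\delta\big(s_2-(k+\tilde q)^2\big).$$

The other factors in Eq. (6) act on this density in simple ways. The factor $\tau^{-\nu}$ is a convolution along $s_1=s_2$ with $s^{\nu-1}/\Gamma(\nu)$. The factor $\tau_1-\tau_2$ is a derivative. Finally,

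$$T^{-\gamma}e^{-\tilde q^2T}=\frac1{\Gamma(\gamma)}\int_0^\infty db\,b^{\gamma-1}e^{-(\tilde q^2+b)T}.$$

The double spectral densities are therefore determined, and any continuum subtraction can be applied.

For the pion at $\xi=0$, integration over the duality square $s_{1,2}<s_0$ amounts to the substitution

$$e^{-U}\left\{1,\ \ln(\mu^2e^{\gamma_E}T)\right\}\ \to\ \frac2\pi\int_{v_0}^1dv\sqrt{\frac{\bar v}v}\left\{1,\ \ln\frac{\mu^2}{4s_0(v-v_0)}\right\}\tag{18}$$

in Eq. (9), where $v_0=\tilde q^{\,2}/4s_0<1$.

For $j=1$, the weight of $e^{-U}$ in Eq. (9) is $6\beta\bar\beta+3a(1-6\beta\bar\beta)$. With $V=(1+4s_0/Q^2)^{-1/2}$, the weights $1$ and $6\beta\bar\beta$ give $(1-V)/(1+V)$ and $F^{(0)}=(1-V)^2(2+V)/2$, respectively. Hence

$$\Big(1+\frac{\alpha_s}\pi\Big)F_\pi^{LD}(Q^2)=F^{(0)}+\frac{\alpha_s}\pi\Big[2\,\frac{1-V}{1+V}-F^{(0)}\Big].\tag{19}$$

The square bracket replaces the interpolation $1/(1+Q^2/2s_0)$ used in Ref. [4]. At $Q^2=4s_0$, it equals $5-27\sqrt2/8\approx0.23$, against $1/3$ for the interpolation.

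At large $Q^2$ the region $\beta\to1$ dominates, and Eq. (9) becomes

$${\cal M}_j\to\frac{aN_f}\omega\Big[3L_f\,G_j^{1/2}(1,\xi)-\frac{6P_f}{j+2}(1-\xi^2)\,G_{j-2}^{5/2}(1,\xi)\Big].\tag{20}$$

For $j=1$, local duality then gives $8\pi\alpha_sf_\pi^2/Q^2$. The total $j=2$ moment, $A+\xi^2D$, gives $A=-3D=3F_\pi$. Both agree with hard gluon exchange for the asymptotic distribution amplitude [17].

**Comparison with Ref. [7].** The $\alpha_s/\pi$ term of the spectral density behind Eq. (19) behaves as $2/Q^2-10(s_1+s_2)/Q^4$. This agrees with the nonlogarithmic terms of Eq. (35) in the arXiv version of Ref. [7]. That paper, however, also has logarithms and dilogarithms, collected in one bracket that multiplies the Born density.

Put $\sigma=s_1+s_2+Q^2$ and $r_i=(\sigma-\sqrt{\sigma^2-4s_1s_2})/2s_i$. The dilogarithms in that bracket are

$$-8\Big[{\rm Li}_2(r_1)+{\rm Li}_2(r_2)+{\rm Li}_2\Big(\!-\frac{r_1\bar r_2}{\bar r_1}\Big)+{\rm Li}_2\Big(\!-\frac{r_2\bar r_1}{\bar r_2}\Big)-{\rm Li}_2(r_1r_2)\Big]=4\ln^2\frac{\bar r_1}{\bar r_2},\tag{21}$$

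by the five-term identity. They cancel its double logarithms exactly, leaving the single term $2\ln(r_1r_2)$.

This term is absent from Eq. (9), and I believe it is an error. There is an objection to it that does not use conformal symmetry. The Born density is positive and $|\ln r_1r_2|\ge2Q/\sqrt\sigma$. At small $Q^2$, the term would therefore contribute at least of order $\sqrt{Q^2}$ to the Borel transform. The small-$Q^2$ expansion of the diagrams allows only integer powers of $Q^2$ times logarithms.

## 7 Nucleon GPDs

The nucleon current creates a polarized spin-$\frac12$ state, so $\varphi_+=2y$ and $\varphi_-=2\bar y$. By Eq. (14), the $\varphi_+$ term of Eq. (13) is proportional to the $c_1$ term of Eq. (10). The $\varphi_-$ term is decomposed with

$$(j+\nu+1+\gamma)(1-w)=(j+1+2\gamma)(\nu+1-\gamma-w)-(\nu-\gamma)(j+2\gamma+w).$$

The result is

$$\boxed{\begin{gathered}c_1={\cal N}\left[(j+\nu+1+\gamma)D_+-(\nu-\gamma)D_-\right],\qquad c_2={\cal N}\,(j+1+2\gamma)D_-,\\ {\cal N}=\frac{2e^{-2\gamma\gamma_E}\,\Gamma(j+\nu+1+\gamma)}{\Gamma(\nu+1)\,\Gamma(j+2+2\gamma)}\end{gathered}}\tag{22}$$

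It remains to find the pairs $D=(D_+,D_-)$.

**Born term.** Let $x_i$ be the light-front fractions of the quarks, $s_{kl}$ the squared pair masses in units of $s$, and $W_i=x_is_{kl}$.

For $\eta_{\rm I}$, the squared amplitude is $W_1$, where quark 1 is the $u$ quark of opposite chirality. For $\eta_{\rm II}$, with $u$ quarks 1 and 2, the amplitude is ${\cal A}_1-{\cal A}_2$. Here ${\cal A}_1=\langle23\rangle\langle1n\rangle$ and cyclic, so that $\sum{\cal A}_i=0$ and $|{\cal A}_i|^2=W_i$. Its square is $2W_1+2W_2-W_3$.

If parton $i$ is observed, put $s_{kl}=\bar z$, $s_{ik}=zv$ and $s_{il}=z\bar v$. The normalized measure is $24\,z\,dz\,dv\,dy$. After azimuthal averaging,

$$x_i=zy,\qquad x_k=v\bar y+\bar z\bar vy,\qquad x_l=\bar v\bar y+\bar zvy .$$

Integration over $v$ converts each weight into a pair $(D_+,D_-)$:

| Weight | Pair |
|---|---|
| $W_i$ | $d_1=(12z^2\bar z,\ 0)$ |
| $W_k$ or $W_l$ | $d_2=(4z^2\bar z,\ 2z^2)$ |
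| $\frac12[(x_i-x_k)(s_{il}-s_{kl})+x_ls_{ik}]$ | $d_3=(3z(1-2z)^2,\ 3z\bar z)$ |
| $x_is_{il}$ | $d_4=(6z^3,\ 0)$ |
| $x_ks_{kl}$ | $d_5=(6z\bar z^2,\ 6z\bar z)$ |
| $W_i\ln s_{kl}$ | $\lambda_1=d_1\ln\bar z$ |
| $W_i\ln s_{ik}$ | $\lambda_2=d_1(\ln z-1)$ |
| $W_k\ln s_{kl}$ | $\lambda_3=d_2\ln\bar z$ |
| $W_k\ln s_{ik}$ | $\lambda_4=d_2[\ln z-(\frac{11}6,\frac56)]$ |
| $W_k\ln s_{il}$ | $\lambda_5=d_2[\ln z-(\frac13,\frac56)]$ |

Products of pairs are taken componentwise.

**Reduction to quark pairs.** The color charges satisfy $\sum{\bf T}_i=0$ and $-{\bf T}_i\!\cdot\!{\bf T}_k=C_F/2$. If $M_i$ is the amplitude for emission from quark $i$, then

$$\Big|\sum_i{\bf T}_iM_i\Big|^2=\frac{C_F}2\sum_{i<k}|M_i-M_k|^2 .$$

The virtual terms decompose in the same way. The correction is thus a sum over three two-quark currents, each with coupling $a/2$ and a free spectator.

An observed member of a pair has $\zeta$ times the momentum of a parton in Born kinematics, so the moments factorize. The pair's collinear logarithm $P\ln s_{ik}$ combines with the term $-2P\ln z$ of Eq. (12). Averaged over the two partners, this gives $-P\ell_1$ for the weight $W_i$ and $-P\ell_2$ for $W_k$, where

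$$\ell_1=2d_1\ln z-\lambda_2,\qquad \ell_2=2d_2\ln z-\tfrac12(\lambda_4+\lambda_5).$$

*Opposite chiralities.* The pair is a vector current. Its helicities $\pm1$ along the observed parton have the weights $W_i$ and $W_k$, and helicity 0 has the third weight of the table.

The known relation $c_T^q-c_A^q=\bar\zeta$ [15] shows that a part $\bar\zeta/2$ of $K_q$ goes to the helicity opposite to the Born one. Its moment is $h_j=1/[2j(j+1)]$. For a gluon, each transverse helicity carries $K_g$, and helicity 0 carries $2L_g$.

*Equal chiralities.* The Born amplitude is a bilinear form $\psi(i,k)$ in the two spinors. The emission amplitudes for the two gluon helicities are

$$\frac{\psi(i,k)\langle ik\rangle}{\langle ig\rangle\langle gk\rangle},\qquad\frac{\psi(i,k)[ik]+\psi(g,k)[gk]+\psi(i,g)[ig]}{[ig][gk]} .$$

In the pair's rest frame, with unit pair mass, take the spinor $\sqrt\zeta\,(1,0)$ for the observed parton. For the other two, take $(\sqrt{\bar\zeta\bar v}\,e^{i\phi},\sqrt v)$ and $(-\sqrt{\bar\zeta v}\,e^{i\phi},\sqrt{\bar v})$. The measure is $\zeta\,d\zeta\,dv\,d\phi/2\pi$. Let $\psi_0=\psi_{\uparrow\downarrow}$ and $\chi=\psi_{\uparrow\downarrow}+\psi_{\downarrow\uparrow}$.

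For a scalar current, $\chi=\psi_{\uparrow\uparrow}=\psi_{\downarrow\downarrow}=0$, and the squared amplitude exceeds that of the vector current by the constant 2. The normalized coefficient of the Born weight is therefore

$$K^S=K_q+L_q+\tfrac2{j+1}-1$$

for a quark, and $K_g+P_g$ per emitter for a gluon. For general $\psi$, integration over $v$ and $\phi$ adds the finite terms

$$\text{quark:}\quad-2\,{\rm Re}\,\psi_0^*\chi+\tfrac12\bar\zeta|\chi|^2+\tfrac12(\zeta^2+\bar\zeta^2)|\psi_{\uparrow\uparrow}|^2+\tfrac12|\psi_{\downarrow\downarrow}|^2,\tag{23}$$

$$\text{gluon:}\quad-P_g(\zeta)|\chi|^2+\frac{2\bar\zeta}\zeta\left[(1+\zeta^2)|\psi_{\uparrow\uparrow}|^2+|\psi_{\downarrow\downarrow}|^2\right].\tag{24}$$

The anomalous dimensions of the scalar and tensor currents supply the virtual logarithm $\ln(\mu^2/s\,s_{ik})\,{\rm Re}\,\psi_0^*(3\psi_0-2\chi)$. The virtual constants multiply $|\psi_0|^2$ and ${\rm Re}\,\psi_0^*\chi$.

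These constants affect only the normalization of the current. For $\eta_{\rm I}$, this is because $\chi=0$. For $\eta_{\rm II}$, the three transpositions of the spinors sum to zero, so that $\sum_{\rm pairs}\chi=3\psi_0$. I choose the constant $\frac23{\rm Re}\,\psi_0^*\chi$, which makes the nonlogarithmic correction to the total rate of each pair vanish.

For either current, the virtual logarithms sum to $\frac32a\ln(\mu^2/s)$. This gives $\nu=2-\frac32a=2-\alpha_s/\pi$.

For $\eta_{\rm II}$, the quantity ${\rm Re}\,\psi_0^*\chi$ equals $2(2W_1+2W_2-W_3)$ for the pair (12), and $\frac12(5W_1-W_2-W_3)$ for the pair (13). The pair (23) follows by symmetry. The remaining weights are

$$\big(|\chi|^2,\ |\psi_{\uparrow\uparrow}|^2,\ |\psi_{\downarrow\downarrow}|^2\big)=c\,\big(2W_i+2W_k-W_l,\ x_is_{il},\ x_ks_{kl}\big),$$

with $c=4$ for the $uu$ pair and $c=1$ for each $ud$ pair.

**Results.** In the following, $d_k$, $\lambda_k$ and $\ell_k$ stand for the $j$-th moments of the functions above. For $\eta_{\rm I}$, $D^u=D^{(1)}+D^{(2)}$ and $D^d=D^{(2)}$, with

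$$\begin{aligned}D^{(1)}&=d_1+a\Big[(K_q-\tfrac{13}8)d_1+h_j(d_2-d_1)+\tfrac1jd_3-P_q\ell_1-\tfrac32\lambda_1\Big],\\D^{(2)}&=d_2+a\Big[\big(\tfrac12K_q+\tfrac12K^S-\tfrac{13}8\big)d_2+\tfrac12h_j(d_1-d_2)+\tfrac1{2j}d_3-P_q\ell_2-\tfrac32\lambda_5\Big].\end{aligned}\tag{25}$$

For $\eta_{\rm II}$, put $d_6=h_j(2d_1+d_2)+\frac12p_jd_4+\frac1{2j}d_5$ and $Z=1+a(K^S-\frac98)$. Then

$$\begin{aligned}\tfrac32D^u={}&Z(2d_1+d_2)+a\Big[\big(\tfrac13-\tfrac1j\big)\big(\tfrac{13}2d_1+d_2\big)+\tfrac52d_6-P_q(2\ell_1+\ell_2)\\&\qquad-\tfrac12(7\lambda_1-\lambda_2-\lambda_3-4\lambda_4+8\lambda_5)\Big],\\3D^d={}&Z(4d_2-d_1)+a\Big[\big(\tfrac13-\tfrac1j\big)(4d_2-d_1)+d_6-P_q(4\ell_2-\ell_1)\\&\qquad-\tfrac12(\lambda_1-4\lambda_2-4\lambda_3+2\lambda_4+14\lambda_5)\Big].\end{aligned}\tag{26}$$

The constants $\frac{13}8$ and $\frac98$ remove the mean of the virtual logarithms, which is part of the total rate.

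The gluon distribution turns out to be the same for both currents:

$$D^g=a\left[K_g(d_1+2d_2)+2L_gd_3+P_g(d_2-\ell_1-2\ell_2)\right].\tag{27}$$

The gluon moment is the ${\cal O}(a)$ term of Eqs. (10) and (22) with $D=d_1+2d_2+D^g$, $\gamma=-aP_g$ and $\nu=2$.

At $j=1$, the sum $D_++D_-$ gives the correct quark numbers. At $j=2$, $D^g=-a(\frac4{15},\frac16)$, and for both currents

$$D^u+D^d+D^g=(1,1).\tag{28}$$

These two equalities are the momentum and angular momentum sum rules. Neither was imposed.

## 8 Nucleon form factors and densities

Setting $j=1$ and $N_u=2$, $N_d=1$, one finds

$$G_M^q=\mu_q(\nu+1)\int_0^1d\beta\,\bar\beta^\nu e^{-U},\qquad F_2^q=(\mu_q-N_q)(\nu+2)\int_0^1d\beta\,\bar\beta^{\nu+1}e^{-U},\tag{29}$$

$$\eta_{\rm I}:\ \ \mu_u=4-\frac{3\alpha_s}\pi,\quad\mu_d=\frac{2\alpha_s}{3\pi};\qquad\eta_{\rm II}:\ \ \mu_u=-4\mu_d=\frac{16}3\Big(1-\frac{11\alpha_s}{12\pi}\Big).$$

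At $\tau_1=\tau_2$, Eq. (28) gives the total gravitational form factors for any $\kappa$:

$$\begin{aligned}A(t)=2J(t)&=(\nu+1)(\nu+2)\int_0^1d\beta\,\beta\bar\beta^\nu e^{-U},\\ D(t)&=-\frac{(\nu+1)(\nu+2)}3\int_0^1\frac{d\beta}\beta\,\bar\beta^{\nu+1}e^{-U}.\end{aligned}\tag{30}$$

Their whole radiative correction is contained in $\nu=2-\alpha_s/\pi$. The perturbative part of $B=2J-A$ vanishes at every $t$, and the $D$-term is negative. The gluon shares at $t=0$ are

$$A_g=a\Big[\tfrac43\ln(\mu^2e^{\gamma_E}T)+\tfrac{31}{10}\Big],\qquad 2J_g=A_g-\frac a{10}.\tag{31}$$

The calculation also changes the lowest-order nucleon model. For $\eta_{\rm I}$ at $a=0$ and $\xi=0$, inverting the moments gives

$$\begin{aligned}{\cal F}_d&=2\bar x^2(1+2x-U_x)e^{-U_x},&{\cal F}_u&=12x\bar x^2e^{-U_x}+{\cal F}_d,\\{\cal E}_d&=-{\cal F}_d,&{\cal E}_u&=12\bar x^3e^{-U_x}-{\cal F}_d .\end{aligned}\tag{32}$$

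At $t=0$, the densities ${\cal F}_{u,d}$ are the bare-loop densities of Ref. [6].

Ref. [4] has $4\bar x^3e^{-U_x}$ in place of ${\cal F}_d$. The difference is the total derivative $\partial_x(-2x\bar x^3e^{-U_x})$, which form factors cannot detect. Higher moments do detect it: the densities of Ref. [4] carry total momentum $4/5$, whereas those of Eq. (32) carry 1. The extra power of $1-x$ found there in $f_d/f_u$ disappears as well, and the ratio tends to $1/3$ as $x\to1$.

## 9 Discussion

At order $\alpha_s$, the two-loop pion diagrams and the three-loop nucleon diagrams reduce to one-dimensional integrals of the same type as at lowest order. The resulting models have a definite scheme and scale, contain gluons, and depend on skewness. They obey polynomiality and the charge, momentum and spin sum rules.

The pion calculation of Ref. [7] concerns the case $j=1$. It agrees with the present one in the nonlogarithmic large-$Q^2$ terms, but differs by the logarithm discussed in Sect. 6.

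The nucleon calculation of Ref. [9] concerns $j=2$. The perturbative amplitudes for $A$ and $J$, integrated numerically there, are obtained here in closed form. That work uses a different projection for $D$ and also treats the trace form factor, which lies outside the twist-two sector. Its form factors include condensates, and I have not compared with them numerically.

Several limitations remain. Only the perturbative term has been calculated, and no fit to data has been made. Small $|t|$ requires long-distance contributions in the $t$-channel, as the logarithmic growth of $D(t)$ in Eq. (30) indicates. Positivity bounds and soft-pion theorems are not built in.

At order $\alpha_s^2$, terms proportional to the $\beta$-function will break the two-structure form of Eqs. (9) and (10). The other terms will again only change the constants and the exponents $\gamma$ and $\nu$.
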